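\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\rr{{\mathbb R}}
\def\co{\colon\thinspace}
\def\cala{\mathcal{A}}
\def\calc{\mathcal{C}}
\def\calh{\mathcal{H}}
\def\cali{\mathcal{I}}
\def\calj{\mathcal{J}}
\def\calp{\mathcal{P}}
\def\calt{\mathcal{T}}
\def\cs{\mathbin{\#}}
\def\U{\Upsilon}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Prescribing the distance to alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable abelian group with an integer-valued homogeneous norm embeds
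isometrically in the smooth knot concordance group modulo alternating knots,
where a class is measured by the least genus of a cobordism to an alternating
knot. Each class in the image is represented by a knot with trivial Alexander
polynomial to which no alternating knot is closer than the unknot is.
\end{abstract}

\maketitle

\section{Introduction}

Write $\calc$ for the smooth concordance group, $\calc_a$ for the subgroup
formed by the classes of alternating knots, and $\calc_{ts}$ for the subgroup
of topologically slice knots. The least genus $\cala_g(K)$ of a smooth
cobordism between $K$ and an alternating knot depends only on the image of $K$
in $\calc/\calc_a$. Since the unknot is alternating, $\cala_g(K)\le g_4(K)$.

Friedl, Livingston and Zentner~\cite[Theorem~2]{flz} proved that for each $N$
the group $\calc_{ts}/(\calc_{ts}\cap\calc_a)$ has a free subgroup of infinite
rank whose nonzero elements satisfy $\cala_g\ge N$. The following theorem
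replaces their inequality by a formula, in which the upper bound $g_4$ is
attained throughout. Recall that knots with trivial Alexander polynomial are
topologically slice~\cite{fq}.

\begin{theorem}\label{theorem:sup}
For each $N>0$ there are knots $K_1,K_2,\ldots$ with trivial Alexander
polynomial which form a basis of a direct summand $\calh_N$ of $\calc/\calc_a$
and satisfy
$$\cala_g\Big(\sum a_iK_i\Big)=g_4\Big(\sum a_iK_i\Big)=N\max_i|a_i|$$
for all finite integer combinations.
\end{theorem}

For instance, when $N=1$ every nonempty sum $\pm K_{i_1}\pm\cdots\pm K_{i_r}$
of distinct basis elements has four-genus one, however large $r$ is.

The main theorem says that any other norm could be put on the right hand side.
By an {\it integral norm} on an abelian group $G$ we mean a function
$\|\cdot\|\co G\to\zz$ which is positive on nonzero elements and satisfies
$\|a+b\|\le\|a\|+\|b\|$ and $\|na\|=|n|\,\|a\|$ for $n\in\zz$.

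\begin{theorem}\label{theorem:main}
Let $G$ be a countable abelian group with an integral norm. There is a
homomorphism $a\mapsto K_a$ from $G$ to $\calc$ for which the following hold.
\begin{enumerate}
\item $\cala_g(K_a)=g_4(K_a)=\|a\|$ for all $a\in G$.
\item Each class $K_a$ contains a knot with trivial Alexander polynomial.
\item If $G=\bigoplus_{i\ge1}\zz$ and $\|a\|\ge\max|a_i|$ for all $a$, then the
image of $G$ is a direct summand of $\calc/\calc_a$.
\end{enumerate}
\end{theorem}

Conversely, if $\cala_g$ is homogeneous on a subgroup of $\calc/\calc_a$, then
it is an integral norm there. So Theorem~\ref{theorem:main} classifies such
subgroups up to isometry. It says nothing about torsion, or about other
subgroups on which $\cala_g$ is not homogeneous. In
Section~\ref{section:singular} we show that for the same knots the least
number of double points in a singular concordance to an alternating knot is
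exactly $2\|a\|$.

\begin{corollary}\label{corollary:universal}
$(1)$ If $(X,d)$ is a countable metric space with integer distances, there are
topologically slice knots $K_x$, $x\in X$, with
$\cala_g(K_x-K_y)=g_4(K_x-K_y)=d(x,y)$.
$(2)$ Every rational convex polytope in $\qq^n$ that is symmetric about the
origin and has nonempty interior is, in suitable coordinates, the unit ball of
the stable four-genus on a subspace of $\calc_{ts}\otimes\qq$.
\end{corollary}

There are three lines of related work. First, summands of infinite rank in
$\calc_{ts}$ were found in~\cite{hom,oss,dhst}, and by Kim and
Park~\cite{kim-park} among knots with trivial Alexander polynomial. The
summands of~\cite{oss,kim-park} are detected by singularities of the Upsilon
invariant, so they survive in $\calc/\calc_a$. Further obstructions to being
concordant to an alternating knot appear in~\cite{aceto-alfieri,aks}. Second,
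our lower bounds are those of~\cite{flz}, which build on~\cite{abe,fpz}; an
example in~\cite{flz}, which is not topologically slice, shows that they can be
sharp. Third, Livingston~\cite{livingston} introduced the stable four-genus and
studied its unit ball on certain subspaces of small dimension, Cochran and
Harvey~\cite{cochran-harvey} found quasi-flats in $\calc$, and
March\'e~\cite{marche} embedded an infinite tree isometrically in the Gordian
graph. We know of no earlier subgroup of infinite rank on which $\cala_g$ has
been determined.

Our main tool is Theorem~\ref{theorem:splitting}, which produces a class that
can be added to each of finitely many given classes of four-genus at most one
without raising the genus above one. Brunnian modifications that are undone by
any one of several crossing changes are familiar
from~\cite{ohyama,askitas-kalfagianni,baader}, and the re-embeddings we use are
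the multi-infections of~\cite{cft}. Whitehead doubles of iterated Bing doubles
were studied in~\cite{levine}, and bounding a concordance invariant by means of
a cobordism to a knot where it is known is standard;
see~\cite{livingston-naik} for doubled knots. What is added here is control of
the Upsilon invariant under these modifications. As a by-product,
Corollary~\ref{corollary:image} determines which functions are Upsilon
invariants, confirming two conjectures of Ozsv\'ath, Stipsicz and
Szab\'o~\cite{oss}; we are not aware of an earlier proof.

All of the results remain true, with the same proofs, if alternating knots are
replaced by the knots in the subgroup generated by quasi-alternating knots.

\section{Homomorphisms on $\calc$ and twisting}\label{section:homomorphisms}

Knots and links are oriented, saddle moves respect orientations, and
``slice'' means smoothly slice; a link is slice if its components bound
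disjoint disks in $B^4$. For $t\in(0,1]$ put
$$\nu_t(K)=-\U_K(t)/t.$$
We use the following results of~\cite[Propositions~1.4--1.10 and
Theorems~1.11, 1.14]{oss}.

\begin{itemize}
\item[(U1)] $\U_K$ is continuous and piecewise linear, with finitely many
singularities and with $\U_K(0)=0$. Its slopes are integers of absolute value
at most the genus of $K$, and its initial slope is $-\tau(K)$. The jump
$\Delta\U_K'(t)$ of the slope satisfies $t\,\Delta\U'_K(t)\in2\zz$. In
particular, all singularities are rational.
\item[(U2)] $\nu_t\co\calc\to\rr$ is a homomorphism, and $|\nu_t|\le g_4$.
\item[(U3)] If changing a positive crossing of $K_+$ gives $K_-$, then
$0\le\nu_t(K_+)-\nu_t(K_-)\le1$.
\item[(U4)] If $K$ is quasi-alternating, in particular if it is alternating,
then $\nu_t(K)=-\sigma(K)/2$ for all $t$.
\end{itemize}

\begin{lemma}[{\cite[Section~3]{flz}}]\label{lemma:flz}
For all $t,u\in(0,1]$, we have $\cala_g(K)\ge\frac12|\nu_t(K)-\nu_u(K)|$.
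\end{lemma}

\begin{proof}
If $K$ and an alternating knot $J$ cobound a surface of genus $g$, then
$\nu_t(K)$ and $\nu_u(K)$ both lie within $g$ of $-\sigma(J)/2$.
\end{proof}

An {\it admissible twist} on a link is the insertion of a right-handed full
twist into the strands passing through a disk that meets the link
algebraically $0$ or $\pm1$ times.

\begin{lemma}\label{lemma:twist}
If a knot $K'$ is obtained from a knot $K$ by $2g$ saddle moves and any number
of admissible twists, in any order, then $\nu_t(K')\le\nu_t(K)+g$.
\end{lemma}

\begin{proof}
Suppose there are $r$ twists. The moves trace out a connected surface $\Sigma$
of genus $g$ from $K$ to $K'$ in
$(S^3\times[0,1])\cs r\,\overline{\mathbb{CP}}{}^2$, and the coordinates of
$[\Sigma]$ in the standard basis are $0$ or $\pm1$. By a theorem of
Zemke~\cite[Theorem~1.1]{zemke}, every characteristic class $c$ on this
negative definite cobordism satisfies
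$$\U_{K'}(t)\ge\U_K(t)-gt+
\tfrac14\big(c^2+r-2t\langle c,[\Sigma]\rangle+2t[\Sigma]^2\big),
\qquad 0\le t\le 1.$$
Choose $c$ with all coordinates $\pm1$ and
$\langle c,[\Sigma]\rangle=[\Sigma]^2$. The last term is then zero.
\end{proof}

Let $\Wh^+(J,n)$ be the $n$--twisted Whitehead double of $J$ with positive
clasp.

\begin{lemma}\label{lemma:hedden}
If $n<2\tau(J)$, then $\nu_t(\Wh^+(J,n))=1$ for all $t\in(0,1]$.
\end{lemma}

\begin{proof}
Hedden~\cite{hedden} proved that $\tau(\Wh^+(J,n))=1$ for $n<2\tau(J)$. This
knot has genus one, so by (U1) its Upsilon function has no singularity in
$(0,1)$.
\end{proof}

\section{Basic examples}\label{section:examples}

We need crossing changes whose effect on $\nu_t$ drops from $1$ to $0$ near a
prescribed value of $t$. Write $x^+=\max\{x,0\}$.

\begin{theorem}\label{theorem:step}
Let $l\ge1$ and $q\ge2l$ be integers. There are knots $K_+$ and $K_-$, the
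second obtained from the first by changing a positive crossing, such that on
$[0,1]$
$$\U_{K_+}(t)-\U_{K_-}(t)=-t+\big((q+1)t-2l\big)^+-\big(qt-2l\big)^+.$$
In particular, $\nu_t(K_+)-\nu_t(K_-)$ equals $1$ for $t\le 2l/(q+1)$ and
equals $0$ for $t\ge2l/q$.
\end{theorem}

Fix $w\ge4$. In the braid group on $w$ strands, let
$\rho_b=\sigma_b\sigma_{b-1}\cdots\sigma_1$ and $\delta=\rho_{w-1}$. For
$0\le l\le(w-2)/2$, put
$$b=w-1-2l,\qquad \beta_l=\rho_b\,\delta^{w-2},$$
and let $K_{w,l}$ be the closure of $\beta_l$. Thus $K_{w,0}=T(w-1,w)$. The
next lemma shows that each $K_{w,l}$ is a knot; for $l\ge1$ it is a positive
$1$--bridge braid.

\begin{lemma}\label{lemma:crossing}
For $l\ge1$, changing a positive crossing converts $K_{w,l-1}$ into $K_{w,l}$.
\end{lemma}

\begin{proof}
Let $s_i=\sigma_{w-i}$, so that $\delta=s_1\cdots s_{w-1}$ and
$\delta s_i=s_{i+1}\delta$ for $i\le w-2$. We have
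$\beta_l=\gamma_l^{-1}\delta^w$, where $\gamma_l=\delta s_1\cdots s_{2l}$ and
$\delta^w$ is central. Put $\pi=s_2\cdots s_{2l}$. Then
$\gamma_l=s_2\delta\pi$ is conjugate to $\delta\pi s_2$. For $2\le i\le 2l-2$,
the braid
$$\delta\pi s_i=\delta s_{i+1}\pi=s_{i+2}\delta\pi$$
is conjugate to $\delta\pi s_{i+2}$. Hence $\gamma_l$ is conjugate to
$\delta\pi s_{2l}$. Inverting the last letter gives
$\delta s_2\cdots s_{2l-1}=\delta\gamma_{l-1}\delta^{-1}$. Now pass to inverses
and multiply by $\delta^w$.
\end{proof}

Define $a_0=0$ and $a_j=c_1+\cdots+c_j$ for $j\le w-1$, where the sequence
$c_1,\ldots,c_{w-1}$ consists of $l$ terms equal to $w-2$, then $b$ terms equal
to $w-1$, and then $l$ more terms equal to $w-2$.

\begin{lemma}\label{lemma:alexander}
The $a_j$ are distinct modulo $w$, and the Alexander polynomial of $K_{w,l}$
satisfies
$$\frac{\Delta(z)}{1-z}=\sum_{m\in\Gamma}z^m,\qquad
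\Gamma=\{a_j+iw : 0\le j\le w-1,\ i\ge0\}.$$
\end{lemma}

\begin{proof}
The reduced Burau representation can be realized on the $\qq(z)$--vector space
$V$ with generators $y_1,\ldots,y_w$ and the single relation $\sum y_i=0$. Here
$\sigma_i$ acts on the left, sends $y_i$ to $(1-z)y_i+y_{i+1}$ and $y_{i+1}$ to
$zy_i$, and fixes the other generators. If a braid $\beta$ closes to a knot,
then up to a unit
$$\det(1-\beta|_V)=(1+z+\cdots+z^{w-1})\Delta(z);$$
see~\cite[Theorem~3.11]{birman}.

We have $\rho_by_i=zy_{i-1}$ for $2\le i\le b+1$, and $\rho_by_i=y_i$ for
$b+1<i\le w$. Read indices modulo $w$. By the relation, $\delta y_i=zy_{i-1}$
for every $i$. Therefore
$$\beta_ly_i=z^{w-1}y_{i+1}\quad(0\le i\le b-1),\qquad
\beta_ly_i=z^{w-2}y_{i+2}\quad(b\le i\le w-2).$$
Starting at $y_{b+1}$ and applying $\beta_l$ repeatedly, the index runs from
$b+1$ to $w\equiv0$ in $l$ steps of two, on to $b$ in $b$ steps of one, and on
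to $w-1$ in $l$ steps of two. Each residue occurs once, and
$\beta_l^jy_{b+1}=z^{a_j}y_{b+1-a_j}$ for $0\le j\le w-1$. So the $a_j$ are
distinct modulo $w$, the vector $y_{b+1}$ is cyclic, and it is annihilated by
$\sum_jz^{-a_j}\beta_l^j$. Since $\dim V=w-1$, the characteristic polynomial of
$\beta_l$ is $\sum_j z^{-a_j}\lambda^j$ up to a unit. Setting $\lambda=1$ and
using the symmetry of $\Delta$ gives
$(1+\cdots+z^{w-1})\Delta(z)=\sum_j z^{a_j}$. Divide by $1-z^w$.
\end{proof}

\begin{lemma}\label{lemma:upsilon}
Let $g=\frac12(w-1)(w-2)-l$ and $h=\lfloor(w-1)/2\rfloor$. On $[0,1]$,
$$\U_{K_{w,l}}(t)=-gt+\sum_{k=1}^{l}\big((w-2)t-2k\big)^+
+\sum_{k=l+1}^{h}\big((w-1)t-2k\big)^+.$$
\end{lemma}

\begin{proof}
Positive torus knots and positive $1$--bridge braids are $L$--space knots, the
latter by a theorem of Greene, Lewallen and Vafaee~\cite{glv}. By
Lemma~\ref{lemma:alexander}, $\Delta$ has degree $2g$, so the genus is $g$. For
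an $L$--space knot,
$$\U(t)=-gt+\max_{m\ge0}F(m),\qquad F(m)=tm-2r(m),\qquad
r(m)=|\Gamma\cap[0,m)|.$$
This is~\cite[Theorem~6.2]{oss}, in the form given
in~\cite[Proposition~4.4]{borodzik-livingston}
and~\cite[Proposition~3.2]{wang}; values $m>2g$ do not affect the maximum.

Fix $t\in(0,1]$. The symmetry of $\Delta$ gives $r(2g-m)=r(m)+g-m$, so
$F(2g-m)\le F(m)$ for $m\le g$. Thus the maximum occurs at some $m\le g$. This
$m$ lies in $\Gamma$, since otherwise $F(m+1)>F(m)$. Write $m=a_j+iw$ and
$k=i+j$. Then $k(w-2)\le m\le g$, so $k\le h$. The numbers
$$a_k,\quad a_{k-1}+w,\quad\ldots,\quad a_j+iw=m$$
lie in $\Gamma$ and increase in steps of one or two. Hence $m\le a_k+2i$ and
$r(m)\ge r(a_k)+i$, and it follows that $F(m)\le F(a_k)$. So the maximum of $F$
is the maximum of $F(a_k)$ over $0\le k\le h$.

For $j<k\le h$ we have $(k-j-1)w<a_k-a_j<(k-j)w$, because $2(k-j)<w$. Thus
exactly $k-j$ of the numbers $a_j+iw$ are less than $a_k$. Summing over $j$
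gives $r(a_k)=k(k+1)/2$, so $F(a_k)=\sum_{i=1}^k(c_it-2i)$. The terms of this
sum decrease with $i$, so the maximum is $\sum_{i=1}^h(c_it-2i)^+$. Finally,
$h\le l+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:step}]
Take $K_+=K_{q+2,l-1}$ and $K_-=K_{q+2,l}$, and apply
Lemmas~\ref{lemma:crossing} and~\ref{lemma:upsilon}.
\end{proof}

\begin{example}
For $w=5$ and $l=1$, the $a_j$ are $0,3,7,11,14$ and
$\Gamma=\{0,3,5,7,8,10,11,\ldots\}$, as for the $(-2,3,7)$--pretzel knot. The
difference $\nu_t(T(4,5))-\nu_t(K_{5,1})$ is $1$ for $t\le1/2$ and is $0$ for
$t\ge2/3$.
\end{example}

\section{Satellite constructions}\label{section:satellite}

\subsection{Clasp tangles}

Our tangles have four endpoints, and are oriented inward at NW and SE and
outward at NE and SW. We write $+$ for horizontal juxtaposition, and $\cl$ for
the closure that joins NE to NW and SW to SE. Let $E(J,n)$ be the tangle formed
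by the two edges of a horizontal band tied in the knot $J$ with framing $n$.
With $U$ the unknot, $E(U,n)$ consists of $n$ right-handed full twists. It can
be moved past any tangle in a sum, by rotating that tangle about the horizontal
axis. Let $H_\pm$ be the clasp in which the arcs NW--SW and NE--SE cross twice,
each time with sign $\pm$. Then
$$\cl\big(H_++E(J,n)\big)=\Wh^+(J,n),\qquad \Wh^+(U,-1)=T(2,3).$$
Smoothing one crossing converts $H_\pm$ into $E(U,0)$ by a single saddle move.

Let $S$ be a knot inside a ball, and let $\mu$ be the boundary of a small disk
meeting $S$ once, with sign $\epsilon=\pm1$. Choose disjoint bands, one from
$S$ to the left side of the ball and one from $\mu$ to the right side, which
meet $S$ and the disk only at their feet. Deleting the feet and adding the long
edges of the bands gives a tangle $\calt$, where the bands are chosen so that
orientations agree with our convention. We call $\calt$ a {\it clasp tangle of
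type $(S,\epsilon)$}. Two properties will be used.

\begin{itemize}
\item Changing a crossing of sign $\epsilon$ between $\mu$ and $S$ allows the
right hand band to be retracted. The resulting tangle has closure $S$, and
after an isotopy it misses the vertical disk that separates left from right.
\item If changing a crossing of sign $\epsilon$ converts a knot into $S$, then
that knot is the closure of a clasp tangle of type $(S,\epsilon)$. Indeed, it
is a band sum of $S$ and a meridian, and we remove a small ball around the
middle of the band.
\end{itemize}

For $\calt$ of type $(S,\epsilon)$, let $\calt^*$ be $H_++E(U,-1)$ if
$\epsilon=1$ and $H_-$ if $\epsilon=-1$, in each case with $S$ tied into the
left arc. This is a clasp tangle of the same type. Its closure is
$S\cs T(2,3)$ in the first case and $S$ in the second.

\begin{lemma}\label{lemma:straighten}
Admissible twists supported in the ball convert any clasp tangle $\calt$ into
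$\calt^*+E(U,n)$, for some integer $n$.
\end{lemma}

\begin{proof}
After an isotopy, $\calt$ and $\calt^*$ are built on the same link $S\cup\mu$,
and their bands have the same feet. The cores of the bands are then homotopic
relative to their endpoints. So the two pairs of bands are related by isotopy,
by full twists, and by crossing changes of a band with a band or with a strand
of $S\cup\mu$.

Any crossing is a negative half twist when viewed along one of its two axes.
Hence either kind of crossing change is achieved by a right-handed full twist
along a disk that meets the two crossing objects once each. A band contributes
zero to the algebraic intersection with this disk, so the twist is admissible.
Its only other effect is to add full twists to the bands. At the end, move all
surplus full twists to the right of $\calt^*$.
\end{proof}

\subsection{Re-embedding a handlebody}

Let $\Pi_0\subset\rr^2$ be a disk with $d\ge1$ holes in a horizontal row, and
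let $W=\Pi_0\times[-1,1]\subset S^3$. Let $\alpha_i$ be the vertical arc from
the top of the $i$th hole to the outer boundary. An embedded copy
$\Pi\subset S^3$ of $\Pi_0$ is {\it untwisted} if its Seifert form is zero. We
denote its outer boundary by $J$ and the link formed by its inner boundary
circles by $B=B_1\cup\cdots\cup B_d$. The embedding thickens to an
orientation-preserving embedding of $W$, and the image of a link $K\subset W$
is written $K_\Pi$.

\begin{lemma}\label{lemma:reembed}
Let $\Pi$ be untwisted and let $K\subset W$ be a knot.
\begin{enumerate}
\item If $K$ is null-homologous in $W$, then $K_\Pi$ and $K$ have the same
Alexander polynomial.
\item If $K$ misses $\alpha_i\times[-1,1]$ and $B\setminus B_i$ is slice, then
$K_\Pi$ is concordant to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The change in the linking number of two disjoint cycles in $W$ under the
re-embedding depends only on their classes in $H_1(W)$. Representing these
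classes on different levels of $W$ shows that the change is zero. A Seifert
surface for $K$ inside $W$ therefore keeps its Seifert form.

(2) Let $W'$ be $W$ cut along $\alpha_i\times[-1,1]$. Form $Q$ by attaching
$2$--handles to $W'\times[0,1]$ along the remaining $d-1$ inner boundary
circles in $W'\times\{1\}$, with the surface framing. These handles cancel the
$1$--handles, so $Q$ is a four-ball. Embed $Q$ in the interior of $B^4$, placing
$W'\times[0,1]$ in a collar by means of $\Pi$ and using neighborhoods of the
slice disks for $B\setminus B_i$ as $2$--handles. The framings match because
$\Pi$ is untwisted. The complement of the interior of $Q$ is $S^3\times[0,1]$,
and a radial annulus in it joins $K_\Pi$ to $K\times\{0\}\subset\partial Q$.
The oriented pair $(\partial Q,K\times\{0\})$ does not depend on $\Pi$. Applying
the same argument to $\Pi_0$ shows that $K$ is concordant to it as well.
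\end{proof}

Given clasp tangles $\calt_1,\ldots,\calt_d$, place $\calt_i$ in $W$ across
$\alpha_i\times[-1,1]$, and close it with two concentric arcs running under the
$i$th hole. Joining consecutive outer arcs by $d-1$ flat bands gives a knot
$Z\subset W$, drawn on the left of Figure~\ref{figure:Z}. It is null-homologous
in $W$, and as a knot in $S^3$ it is $\cl(\calt_1)\cs\cdots\cs\cl(\calt_d)$.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.95]
\foreach \s in {0,7}{
\begin{scope}[xshift=\s cm]
\fill[gray!50] (0,0) circle (0.28);
\fill[gray!50] (3,0) circle (0.28);
\draw (-0.5,0.6) rectangle (0.5,1.4);
\draw (2.5,0.6) rectangle (3.5,1.4);
\node at (0,1) {$\calt_1$};
\node at (3,1) {$\calt_2$};
\draw[thick] (0.5,1.2)--(2.5,1.2);
\draw[thick,->] (1.4,1.2)--(1.6,1.2);
\draw[thick,rounded corners]
 (3.5,1.2)--(4.2,1.2)--(4.2,-1)--(-1.2,-1)--(-1.2,1.2)--(-0.5,1.2);
\end{scope}}
\draw[thick,rounded corners]
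 (-0.5,0.8)--(-0.85,0.8)--(-0.85,-0.6)--(0.85,-0.6)--(0.85,0.8)--(0.5,0.8);
\draw[thick,rounded corners]
 (2.5,0.8)--(2.15,0.8)--(2.15,-0.6)--(3.85,-0.6)--(3.85,0.8)--(3.5,0.8);
\draw[dashed] (0.85,0.1)--(2.15,0.1);
\draw[thick] (7.5,0.8)--(9.5,0.8);
\draw[thick,rounded corners]
 (6.5,0.8)--(6.15,0.8)--(6.15,-0.6)--(10.85,-0.6)--(10.85,0.8)--(10.5,0.8);
\end{tikzpicture}
\caption{The knot $Z$ for $d=2$, and the result of a saddle move along the
dashed arc. The holes are shaded.}\label{figure:Z}
\end{figure}

\begin{lemma}\label{lemma:inequality}
Let $\calt_i$ have type $(S_i,\epsilon_i)$, and let $m$ be the number of indices
with $\epsilon_i=-1$. There is an integer $n$, depending only on the tangles,
such that if $\Pi$ is untwisted and $2\tau(J)>n$, then for all $t\in(0,1]$
$$\nu_t(Z_\Pi)\ge 1-m+\sum_{i=1}^d\nu_t(S_i).$$
\end{lemma}

\begin{proof}
Let $n$ be the sum of the integers that Lemma~\ref{lemma:straighten} provides
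for the $\calt_i$. Perform $d-1$ saddle moves on $Z$ between consecutive inner
arcs, as in Figure~\ref{figure:Z}. The result is $\calt_1+\cdots+\calt_d$,
closed by two arcs parallel to the outer boundary. As $\Pi$ gives $J$ the zero
framing, the same moves take $Z_\Pi$ to
$$\cl\big(\calt_1+\cdots+\calt_d+E(J,0)\big).$$
Admissible twists convert this link into
$\cl(\calt_1^*+\cdots+\calt_d^*+E(J,n))$. One further saddle move gives
$$\cl\big(\calt_1^*+\cdots+\calt_d^*+(H_++E(J,n))\big).$$
Now reverse the moves of Figure~\ref{figure:Z}, for these $d+1$ tangles in the
standard embedding. This takes $d$ saddle moves and produces
$$K'=\cl(\calt_1^*)\cs\cdots\cs\cl(\calt_d^*)\cs\Wh^+(J,n).$$
There are $2d$ saddle moves in all, so $\nu_t(K')\le\nu_t(Z_\Pi)+d$ by
Lemma~\ref{lemma:twist}. By Lemma~\ref{lemma:hedden},
$\nu_t(K')=\sum\nu_t(S_i)+(d-m)+1$.
\end{proof}

\subsection{Brunnian surfaces}

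Call an untwisted surface $\Pi$ {\it Brunnian} if every proper sublink of $B$ is
slice.

\begin{lemma}\label{lemma:brunnian}
For all $d,n\ge1$ there is a Brunnian surface with $d$ holes and
$\tau(J)\ge n$.
\end{lemma}

\begin{proof}
Say that $d$ is {\it good} if such a surface exists for $n=1$. We first show
that if some $d'\ge d$ is good, then the lemma holds for $d$ and every $n$. Take
$n$ split copies of a surface for $d'$ and form their boundary connected sum
along the outer boundaries. The result is untwisted, and its outer boundary has
$\tau\ge n$. Color its holes with $1,\ldots,d$ so that each color occurs in each
copy. Choose disjoint planar subsurfaces $F_1,\ldots,F_d$, where $F_i$ is bounded
by the holes of color $i$ and one interior circle $B_i$. Removing the $F_i$
leaves an untwisted surface with $d$ holes and the same outer boundary. The
holes whose color is not $i$ form a split union of slice links. Their slice
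disks, together with the surfaces $F_j$ for $j\ne i$ pushed into a collar, are
slice disks for $B\setminus B_i$.

An untwisted annulus on $T(2,3)$ shows that $1$ is good. It remains to prove
that if $d$ is good, then so is $2d$. By the first paragraph there is a Brunnian
surface $\Pi$ with $d$ holes and $\tau(J)$ as large as we please. Take every
$\calt_i$ to be $H_+$, and put $J'=Z_\Pi$. Letting $t\to0$ in
Lemma~\ref{lemma:inequality} gives $\tau(J')\ge1$.

Let $B'$ be the link obtained by closing $H_++H_-$ around each hole of $\Pi$.
This is the untwisted Bing double of $B$. It has $2d$ components, and its
linking numbers vanish. If one component is deleted, its partner becomes a split
unknot and the rest is the Bing double of a slice link, which is slice. Smoothing
a crossing in each $H_-$ converts $B'$ into the Whitehead double of $B$
(compare~\cite{cimasoni}), and the $d-1$ flat bands then give $J'$. Thus $J'$ is
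obtained by joining the components of $B'$ with $2d-1$ disjoint bands. Thicken
each component to a zero-framed annulus, on the side away from the feet of the
bands, and add the bands. This is a Brunnian surface with inner boundary $B'$ and
outer boundary $J'$.
\end{proof}

\subsection{Trivial Alexander polynomial}

\begin{lemma}\label{lemma:polyone}
Suppose that changing a positive crossing of $K_+$ gives $K_-$. There are knots
$K'_+$ and $K'_-$, related in the same way, which have trivial Alexander
polynomial and satisfy $\U_{K'_\pm}=\U_{K_\pm}$.
\end{lemma}

\begin{proof}
Take a diagram of $K_+$ in which the given crossing $x$ appears. There are other
crossings $x_1,\ldots,x_k$ whose change makes the diagram descending from a point
just before the overpass at $x$. If $x$ is changed too, the diagram is descending
from a point just after that passage. So changing $x_1,\ldots,x_k$ unknots both
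$K_+$ and $K_-$.

Realize the change at $x_i$ as a band sum with a small meridian, and tie a knot
$J_i$ into the band with framing zero. These modifications take place in disjoint
balls away from $x$. Let $K_\pm^i$ be the result of making the first $i$ of them
on $K_\pm$. Then $K^i_\pm$ has the form $Z_\Pi$ with $d=1$, where the clasp
tangle has type $(K_\pm^{i-1},\epsilon_i)$ and $\Pi$ is an annulus on $J_i$.

Choose the $J_i$ in order. If $\epsilon_i=-1$, take $\tau(J_i)$ so large that
Lemma~\ref{lemma:inequality} gives $\nu_t(K^i_\pm)\ge\nu_t(K_\pm^{i-1})$ for both
signs. The opposite inequality follows from (U3), since changing a negative
crossing of $K_\pm^i$ gives $K_\pm^{i-1}$. If $\epsilon_i=1$, apply this argument
to the mirror images. Put $K'_\pm=K^k_\pm$. Untying the $J_i$ one at a time
preserves the Alexander polynomial, by Lemma~\ref{lemma:reembed}(1), and ends
with the unknot.
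\end{proof}

The next result is not needed for the main theorem. It says that, apart from the
bound by the genus, (U1) lists all constraints on $\U$ over $[0,1]$. In
particular it proves the two surjectivity conjectures at the end of the
introduction of~\cite{oss}, for $\calc$ and for $\calc_{ts}$.

\begin{corollary}\label{corollary:image}
Let $f\co[0,1]\to\rr$ be continuous and piecewise linear, with finitely many
pieces, integer slopes, $f(0)=0$, and $t\,\Delta f'(t)\in2\zz$ for $0<t<1$. Then
$f=\U_K|_{[0,1]}$ for a knot $K$ with trivial Alexander polynomial.
\end{corollary}

\begin{proof}
A singularity of $f$ has the form $t=2l/n$ with $\gcd(l,n)=1$ and $2l<n$, and the
jump there is a multiple of $n$. The function in Theorem~\ref{theorem:step} has
jump $q+1$ at $2l/(q+1)$ and jump $-q$ at $2l/q$. Its sum over $2l\le q<n$ thus
has just one singularity in $(0,1)$, a jump of $n$ at $2l/n$. Subtracting
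multiples of such sums from $f$ leaves a multiple of $\U_{T(2,3)}$. So $f$ is the
Upsilon function of a knot, and Lemma~\ref{lemma:polyone} applies.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}; a universal family of
topologically slice knots}\label{section:proof}

Let $\calp\subset\calc$ be the set of classes that contain a knot with trivial
Alexander polynomial which becomes slice when one positive crossing is changed.
By (U3),
\begin{equation}\label{equation:range}
0\le\nu_t(P)\le1\qquad\text{for } P\in\calp.
\end{equation}
The set $\calp$ contains $0$. It contains $D=\Wh^+(T(2,3),0)$, for which
$\nu_t(D)=1$ by Lemma~\ref{lemma:hedden}. It also contains the classes
$K'_+\cs-K'_-$ obtained by applying Lemma~\ref{lemma:polyone} to the knots of
Theorem~\ref{theorem:step}; we call these {\it step classes}.

\subsection{Splitting a class}

\begin{theorem}\label{theorem:splitting}
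Let $X_1,\ldots,X_p,Y_1,\ldots,Y_m\in\calp$, with $p+m\ge1$. There is a class
$M\in\calc$ such that every $X_i+M$ and every $Y_j-M$ lies in $\calp$, and for
all $t\in(0,1]$
$$\nu_t(M)\ge1-\sum_{i=1}^p\nu_t(X_i)-\sum_{j=1}^m\big(1-\nu_t(Y_j)\big).$$
\end{theorem}

\begin{proof}
Let $d=p+m$. Represent $X_1,\ldots,X_p,-Y_1,\ldots,-Y_m$ by knots
$Z_i=\cl(\calt_i)$ with trivial Alexander polynomial, where $\calt_i$ is a clasp
tangle of type $(S_i,\epsilon_i)$, the knot $S_i$ is slice, and $\epsilon_i=1$
exactly when $i\le p$. Form $Z\subset W$ from these tangles. By
Lemma~\ref{lemma:brunnian} there is a Brunnian surface $\Pi$ to which
Lemma~\ref{lemma:inequality} applies. Put $M=[Z_\Pi]-[Z]$. Since
$\nu_t(Z_\Pi)\ge1-m$ and $\nu_t(Z)=\sum\nu_t(X_i)-\sum\nu_t(Y_j)$, the stated
inequality holds.

Fix $i$, and let $R$ be the connected sum of the $Z_j$ with $j\ne i$. The knot
$Z_\Pi\cs-R$ represents $M+[Z_i]$, and it has trivial Alexander polynomial by
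Lemma~\ref{lemma:reembed}(1). Changing the crossing of sign $\epsilon_i$ in
$\calt_i$ turns $Z$ into a knot $Z'\subset W$ that can be isotoped in $W$ off
$\alpha_i\times[-1,1]$. By Lemma~\ref{lemma:reembed}(2), $Z'_\Pi$ is concordant
to $Z'=S_i\cs R$. Hence this crossing change makes $Z_\Pi\cs-R$ slice. So
$M+[Z_i]$ lies in $\calp$ if $\epsilon_i=1$, and its negative lies in $\calp$ if
$\epsilon_i=-1$.
\end{proof}

Consider a finite set $\cali$ of disjoint, nondegenerate closed intervals in
$(0,1)$, with a class $K_I\in\calc$ for each $I\in\cali$. For
$\calj\subset\cali$ write $K_\calj=\sum_{I\in\calj}K_I$. We call these data a
{\it system} if
\begin{enumerate}
\item[(a)] $K_\calj\in\calp$ for every $\calj\subset\cali$, and
\item[(b)] $\nu_t(K_I)=1$ for all $t\in I$.
\end{enumerate}
Applying~\eqref{equation:range} to $K_{I'}$ and to $K_I+K_{I'}$ shows that in a
system, $\nu_t(K_{I'})=0$ whenever $t\in I\ne I'$. A system remains a system when
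its intervals are shrunk.

\begin{lemma}\label{lemma:refine}
Given a system and $I\in\cali$, there are disjoint subintervals $I',I''$ of $I$
and a decomposition $K_I=K_{I'}+K_{I''}$ such that replacing $I$ by $I'$ and
$I''$ gives a system.
\end{lemma}

\begin{proof}
Choose $l$ and $q$ so that $[2l/(q+1),2l/q]$ lies in the interior of $I$. The
corresponding step class $P$ has $\nu_t(P)=0$ on a subinterval $I'$ of $I$, and
$\nu_t(P)=1$ on a subinterval $I''$. Apply Theorem~\ref{theorem:splitting},
taking the $X_i$ to be $P$ and all $K_\calj$ with $I\notin\calj$, and the $Y_j$
to be all $K_\calj$ with $I\in\calj$. Put $K_{I'}=M$ and $K_{I''}=K_I-M$.

A sum over a subset that contains both or neither of $I'$ and $I''$ is one of the
old sums. If the subset contains only $I'$, the sum has the form $X_i+M$. If it
contains only $I''$, the sum has the form $Y_j-M$. This proves (a), and in
particular $M\in\calp$.

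For $t\in I'$ we have $\nu_t(X_i)=0$ and $\nu_t(Y_j)=1$ for all $i$ and $j$, so
$\nu_t(M)\ge1$. By~\eqref{equation:range}, equality holds. For $t\in I''$ we have
$\nu_t(P)=1$, while both $M$ and $P+M$ lie in $\calp$. Thus $\nu_t(M)=0$ and
$\nu_t(K_{I''})=1$. This proves (b).
\end{proof}

\subsection{Functions on a Cantor set}

Let $C(\Omega,\zz)$ denote the group of continuous integer-valued functions on a
space $\Omega$.

\begin{theorem}\label{theorem:cantor}
There is a Cantor set $\Omega\subset(0,1)$ of irrational numbers and a
homomorphism $\Phi\co C(\Omega,\zz)\to\calc$ such that:
\begin{enumerate}
\item $\Phi(1_A)\in\calp$ for the indicator function of each open and closed set
$A\subset\Omega$. Hence every $\Phi(f)$ contains a knot with trivial Alexander
polynomial.
\item $\nu_t(\Phi(f))=-\U'_{\Phi(f)}(t)=f(t)$ for all $t\in\Omega$.
\item $g_4(\Phi(f))=\max|f|$.
\item $\Phi$ induces an isomorphism onto a direct summand of $\calc/\calc_a$.
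\end{enumerate}
\end{theorem}

\begin{proof}
Enumerate the rational numbers. Let $\cali_0$ be the system consisting of any one
interval, with the class $D$. To pass from $\cali_{n-1}$ to $\cali_n$, apply
Lemma~\ref{lemma:refine} to each interval of $\cali_{n-1}$ in turn. Then shrink
the new intervals so that they have length less than $2^{-n}$ and avoid the first
$n$ rationals. The set $\Omega=\bigcap_n\bigcup_{I\in\cali_n}I$ is a Cantor set
of irrational numbers.

A function $f\in C(\Omega,\zz)$ is, for large $n$, equal to a constant $f_I$ on
each set $\Omega\cap I$ with $I\in\cali_n$. Put
$\Phi(f)=\sum_{I\in\cali_n}f_IK_I$. Since $K_I=K_{I'}+K_{I''}$, this does not
depend on $n$, and $\Phi$ is a homomorphism. Statement (1) is condition (a). By
(b) and the remark following it, $\U_{\Phi(f)}(t)=-f_It$ on $I$. As Upsilon
functions are differentiable at irrational points, this gives (2).

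Let $p=\max f^+$ and $m=\max(-f)^+$. Then
\begin{equation}\label{equation:layers}
\Phi(f)=\sum_{k=1}^p\Phi\big(1_{\{f\ge k\}}\big)
-\sum_{k=1}^m\Phi\big(1_{\{f\le-k\}}\big).
\end{equation}
By (1), a knot in this class bounds an immersed disk in $B^4$ with $p$ double
points of one sign and $m$ of the other. A pair of opposite double points can be
removed with one tube, and a single double point can be resolved at the cost of
one handle. So $g_4(\Phi(f))\le\max\{p,m\}=\max|f|$. The reverse inequality
follows from (2) and (U2).

For any knot $K$, the function $t\mapsto\sigma(K)/2-\U_K'(t)$ belongs to
$C(\Omega,\zz)$, by (U1). This defines a homomorphism $\calc\to C(\Omega,\zz)$,
which vanishes on $\calc_a$ by (U4). It is a left inverse of $\Phi$, because knots
with trivial Alexander polynomial have signature zero. This proves (4).
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}

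We embed $G$ in the functions on its dual unit ball, as in the Banach--Mazur
theorem. Let $\Xi$ be the set of homomorphisms $\xi\co G\to\zz$ with
$|\xi(a)|\le\|a\|$ for all $a$, with the topology of pointwise convergence. It is
a nonempty closed subset of a countable product of finite sets. We claim that
\begin{equation}\label{equation:dual}
\|a\|=\max_{\xi\in\Xi}\xi(a).
\end{equation}
The norm forces $G$ to be torsion free, so $G$ is an increasing union of free
abelian groups $G_k$ of finite rank that contain $a$. By a theorem of
Thurston~\cite[Theorem~2]{thurston}, an integral norm on such a group is the
maximum of finitely many homomorphisms to $\zz$. So there are homomorphisms
$\xi_k\co G_k\to\zz$ with $|\xi_k|\le\|\cdot\|$ and $\xi_k(a)=\|a\|$. A diagonal
subsequence converges to an element of $\Xi$, and this
proves~\eqref{equation:dual}.

The space $\Xi\times\Omega$ is nonempty, compact, metrizable and totally
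disconnected, and it has no isolated points. Hence there is a homeomorphism
$\theta\co\Xi\times\Omega\to\Omega$. Define $f_a\in C(\Omega,\zz)$ by
$f_a(\theta(\xi,\omega))=\xi(a)$, and put $K_a=\Phi(f_a)$. This is a
homomorphism, and statement (2) follows from Theorem~\ref{theorem:cantor}(1).

Since $\Xi=-\Xi$, the function $f_a$ has maximum $\|a\|$ and minimum $-\|a\|$.
Apply Lemma~\ref{lemma:flz} at points where these values are taken. Together with
Theorem~\ref{theorem:cantor}, this gives
$$\|a\|\le\cala_g(K_a)\le g_4(K_a)=\|a\|,$$
which is (1). In particular, $G$ injects into $\calc/\calc_a$.

Under the hypothesis of (3), the coordinate functions $\xi_i(a)=a_i$ belong to
$\Xi$ and converge to $0$. Fix $\omega\in\Omega$, and let
$t_i=\theta(\xi_i,\omega)$ and $t_\infty=\theta(0,\omega)$. For a knot $K$, put
$$\psi(K)=\big(\U'_K(t_\infty)-\U'_K(t_i)\big)_{i\ge1}.$$
This integer sequence is finitely supported, because $t_i\to t_\infty$ and $\U_K$
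is linear near the irrational point $t_\infty$. So $\psi$ is a homomorphism
$\calc\to G$. It vanishes on $\calc_a$ by (U4), and $\psi(K_a)=a$ by
Theorem~\ref{theorem:cantor}(2). This proves (3). \qed

\vskip.1in
Theorem~\ref{theorem:sup} is the case $\|a\|=N\max|a_i|$. Another choice is
$\|a\|=N\sum|a_i|$, which gives a summand on which $\cala_g$ and $g_4$ are
additive over the basis.

\begin{proof}[Proof of Corollary~\ref{corollary:universal}]
(1) Fix $o\in X$ and let $G$ be the free abelian group on $X$ modulo $o$. Following
Graev and Arens--Eells, let $\|\sum a_xx\|$ be the maximum of $\sum a_x\xi(x)$
over all $1$--Lipschitz functions $\xi\co X\to\zz$ with $\xi(o)=0$. Indicator
functions of points show that this is positive on nonzero elements, so it is an
integral norm. The function $\xi=d(\cdot,y)-d(o,y)$ shows that $\|x-y\|=d(x,y)$.
Now apply Theorem~\ref{theorem:main}.

(2) The polytope is the unit ball of a norm that is a maximum of finitely many
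rational linear forms. Some multiple of this norm is integral on $\zz^n$. On the
subgroup that Theorem~\ref{theorem:main} provides, $g_4$ is homogeneous and so
agrees with the stable four-genus $\lim_k g_4(kK)/k$. Rescale the coordinates.
\end{proof}

\section{Singular concordances}\label{section:singular}

Following~\cite{flz}, let $\cala_s(K)$ be the least number of double points of a
generically immersed concordance between $K$ and an alternating knot. Let $c_4(K)$
be the least number of double points of such a concordance to the unknot, so that
$\cala_s\le c_4$. It is proved in~\cite[Section~6]{flz} that
$$\cala_s(K)\ge|\nu(K)-\nu'(K)|$$
whenever $\nu$ and $\nu'$ are chosen from among $-\sigma/2$ and the $\nu_t$. This
bound is attained on the whole image of $\Phi$.

\begin{theorem}\label{theorem:singular}
For every $f\in C(\Omega,\zz)$,
$$\cala_s(\Phi(f))=c_4(\Phi(f))=\max f^++\max(-f)^+.$$
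In particular, the classes of Theorem~\ref{theorem:main} satisfy
$\cala_s(K_a)=c_4(K_a)=2\|a\|$.
\end{theorem}

\begin{proof}
The immersed disk given by~\eqref{equation:layers} shows that $c_4(\Phi(f))$ is at
most the right hand side. On $\Phi(f)$, the homomorphisms $-\sigma/2$ and $\nu_t$,
for $t\in\Omega$, take the values in $\{0\}\cup f(\Omega)$. The diameter of this
set is the right hand side, which is therefore at most $\cala_s(\Phi(f))$.
\end{proof}

\section{Questions}

Our lower bounds come from real-valued homomorphisms, so they cannot detect
torsion.

\begin{question}
Does $\calc_{ts}/(\calc_{ts}\cap\calc_a)$ contain elements of order two on which
$\cala_g$ is arbitrarily large?
\end{question}

Homogeneity is used in an essential way even when there is no torsion. For example,
realizing the function $\lceil|n|/3\rceil$ on $\zz$ as a four-genus would give a
knot of stable four-genus $1/3$. Livingston~\cite{livingston} asked whether any
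knot has stable four-genus strictly between $0$ and $1/2$.

\begin{question}
Which subadditive functions $\zz\to\zz$ have the form $n\mapsto\cala_g(nK)$ for a
topologically slice knot $K$?
\end{question}

Finally, the two questions that close~\cite{flz} are not settled by the methods
used here. These ask whether a topologically slice alternating knot can fail to be
smoothly slice, and whether the torus knots $T(p,q)$ with $3\le p<q$ are
independent in $\calc/\calc_a$.

\end{document}
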